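\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[top=1in,bottom=1.25in,left=1.1in,right=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bn}{\mathbf n}
\newcommand{\bq}{\mathbf q}
\newcommand{\bff}{\mathbf f}
\newcommand{\bc}{\mathbf c}
\newcommand{\bF}{\mathbf F}
\newcommand{\bU}{\mathbf U}
\newcommand{\bC}{\mathbf C}
\newcommand{\vp}{\bm\varphi}
\newcommand{\bphi}{\bm\phi}
\newcommand{\bpsi}{\bm\psi}
\newcommand{\hf}{\widehat f}
\newcommand{\cH}{\mathcal H}
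\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\bK}{\mathbb K}
\newcommand{\bD}{\mathbb D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\sH}{\mathsf H}
\newcommand{\sD}{\mathsf D}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Shell-polymeric fluid interaction without diffusion or damping]
{Strong solutions to the shell-polymeric fluid interaction system with or without diffusion and damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

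\begin{abstract}
We study a three-dimensional incompressible polymer fluid of FENE dumbbell type enclosed by an elastic shell. Breit and Mensah constructed local strong solutions when the centre-of-mass diffusion $\eps$ and the damping $\gamma$ of the shell are positive and the extensibility parameter satisfies $b>2$. They left the case $\eps=0$ open. We prove local well-posedness for large data in the whole range $\eps\ge0$, $\gamma\ge0$, $b>0$, for less regular data and under the kinematic compatibility condition alone.

The lifespan is uniform as $\eps,\gamma\to0$. In the energy norm the solution is a Lipschitz function of $(\sqrt\eps,\gamma)$, and the square root is optimal. The solution can be continued as long as the shell stays strictly inside a tubular neighbourhood of its reference position and $\nabla\bu\in L^2_tL^\infty_{\mathbf x}$.
\end{abstract}

\maketitle

\section{Introduction}

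\subsection{Motivation}
Blood in an artery is a standard example of a complex fluid whose container deforms with the flow. A kinetic description of such a situation couples three equations: the Navier--Stokes equations for the solvent, a Fokker--Planck equation for the dissolved polymers, and an equation of thin elasticity for the wall. Two dissipative terms greatly help the analysis, namely the diffusion of the polymers' centres of mass and a structural damping of the wall. Both are often neglected in applications, and the first is absent from the classical dumbbell model. One would therefore like a theory of strong solutions that relies on neither and describes what happens when they vanish. This paper provides such a theory.

\subsection{The model}
Let $\Omega\subset\R^3$ be a bounded smooth domain. Its boundary is parametrised by a smooth diffeomorphism $\vp:\omega\to\partial\Omega$, where $\omega$ is a closed Riemannian surface, for instance a flat torus or $\partial\Omega$ itself. Let $\bn(\mathbf y)$ be the outer unit normal at $\vp(\mathbf y)$. A displacement $\eta$ moves the boundary to $\vp_\eta=\vp+\eta\bn$, which encloses the fluid domain $\Omega_\eta$. We write $\bn_\eta$ for the outer unit normal of $\Omega_\eta$, and $\bm\nu_\eta$ for $\bn_\eta\circ\vp_\eta$ multiplied by the area element of $\vp_\eta$. The elongation $\bq$ of a dumbbell lies in $B=\{|\bq|^2<b\}\subset\R^3$. The Maxwellian of the FENE (finitely extensible nonlinear elastic) spring is
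\[
M(\bq)=c_b\,(b-|\bq|^2)^{b/2},\qquad \int_BM\dd\bq=1 .
\]
The unknowns are $\eta$, the velocity $\bu$, the pressure $\pi$ and the polymer density $M\hf$. They satisfy
\begin{align}
\partial_t^2\eta-\gamma\Delta_{\mathbf y}\partial_t\eta+\Delta_{\mathbf y}^2\eta&=g-\bn\cdot(\bT\circ\vp_\eta)\bm\nu_\eta,\label{shell}\\
D_t\bu=\Div\bT+\bff,\qquad\Div\bu&=0,\label{ns}\\
MD_t\hf+\Div_\bq\big((\nabla\bu)\bq M\hf\big)&=\eps M\Delta\hf+\Div_\bq(M\nabla_\bq\hf)\label{fp}
\end{align}
in $I\times\omega$, $I\times\Omega_\eta$ and $I\times\Omega_\eta\times B$, respectively. Here $I=(0,T)$, $D_t=\partial_t+\bu\cdot\nabla$, $(\nabla\bu)_{ij}=\partial_ju_i$, and
\[
\bT=2\bD\bu-\pi\mathbb I+\bS_\bq(\hf),\qquad \bD\bu=\tfrac12(\nabla\bu+\nabla\bu^\top),\qquad
\bS_\bq(\hf)=\int_BM\hf\,\frac{b\,\bq\otimes\bq}{b-|\bq|^2}\dd\bq .
\]
The boundary and initial conditions are
\begin{gather}
\bu\circ\vp_\eta=\partial_t\eta\,\bn,\qquad \eps\nabla\hf\cdot\bn_\eta=0\ \text{ on }\partial\Omega_\eta,\qquad M\big(\nabla_\bq\hf-(\nabla\bu)\bq\hf\big)\cdot\bq=0\ \text{ on }\partial B,\label{bc}\\
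(\eta,\partial_t\eta,\bu,\hf)|_{t=0}=(\eta_0,\eta_\star,\bu_0,\hf_0).\label{ic}
\end{gather}
All positive physical constants other than $b$ have been set to $1$. We take $\eps,\gamma\in[0,1]$; any other upper bound would do as well.

\subsection{Bibliographical overview}
For a Newtonian fluid in a shell, weak solutions were constructed in \cite{LR,MS}. Strong solutions for several structure models can be found in \cite{CS,GHL}. For \eqref{shell} with $\gamma>0$ they were obtained in \cite{BMSS}, and recently in critical Besov spaces in \cite{BG}. The undamped case was treated in \cite{SS} for beams and in \cite{BMSS2} for shells in three dimensions.

For the FENE model in a fixed domain with $\eps=0$, local strong solutions are constructed in \cite{ZZ,Mas,KP}. The limit $\eps\to0$ in the presence of a rigid boundary is studied in \cite{WW} for an Oldroyd-B model in the half-plane.

The coupling of a kinetic polymer model to a shell was introduced in \cite{BM1}, where weak solutions are found. The work closest to ours is that of Breit and Mensah \cite{BM}. They prove that \eqref{shell}--\eqref{ic} has a unique local strong solution if $\eps>0$, $\gamma>0$ and $b>2$. Their data satisfy $(\eta_0,\eta_\star,\bu_0)\in W^{5,2}\times W^{3,2}\times W^{3,2}$, the initial accelerations of fluid and shell have to match, and $\partial_t\hf(0)$ has to be square integrable. The case $\eps=0$ is stated as an open problem in \cite[Remark 2.7]{BM}. Mensah \cite{Me1} has since treated the macroscopic Oldroyd-B model without diffusion, for a damped shell and under a smallness condition. In \cite{Me2} he studies the limit $\eps\to0$ for a two-dimensional co-rotational Oldroyd-B model. Conditional regularity results for fluids in damped shells are given in \cite{BMSS,Me3,NM}.

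\subsection{Main result and novelties}
Theorem \ref{thm:main} solves the open problem from \cite{BM} for large data. It also allows $\gamma=0$ and every $b>0$, asks for one derivative less of $(\eta_0,\eta_\star,\bu_0)$, and drops both conditions on the initial time derivatives. The estimates are uniform in $\eps$ and $\gamma$, which yields the optimal convergence rate as $\eps\to0$. The theorem also contains a continuation criterion valid in the whole parameter range.

The Neumann condition in \eqref{bc} would survive a limit $\eps\to0$ with uniform $W^{2,2}$-bounds, so such bounds cannot be expected. We work with $\hf\in W^{1,p}$, $p>3$, as is customary for non-diffusive models \cite{FGO,KP}. In Bernstein's identity for $|\nabla\hf|^2$ the boundary then contributes only a curvature term, which carries the same factor $\eps$ as the dissipation. Two densities are compared in $L^2$ on the reference domain. The transport field vanishes on $\partial\Omega$, so this comparison creates no boundary terms and needs no diffusion.

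The $W^{1,p}$-bound requires $\bu\in L^2_tW^{2,p}$. Following \cite{SS,BMSS2}, we use the energy estimate for the time-differentiated system and then the steady Stokes theory. This needs only $\partial_t\bS_\bq(\hf)\in L^2_tL^2$ and $\nabla\bS_\bq(\hf)\in L^\infty_tL^p$. The $L^p$-theory also needs slightly more than two derivatives of $\partial_t\eta$. They come from the viscosity of the fluid, in the spirit of \cite{MS}. To avoid the pressure we use the Piola transform, as in \cite{LR}, and we describe the shell by the volume it sweeps out. The space of test functions is then independent of time. The continuation criterion rests on an estimate for $D_t\bu$ of the type introduced by Hoff \cite{Ho}, which needs only Lipschitz control of the domain.

\section{Preliminaries and main results}\label{sec:pre}

We fix $p\in(3,4)$ and write $H^s=W^{s,2}$. The norm of $L^r$ over the spatial domain at hand is $\|\cdot\|_r$, and on $\omega$ we use $\|z\|_{H^s}=\|(1-\Delta_{\mathbf y})^{s/2}z\|_2$. We abbreviate $L^r(I;X)$ by $L^r_tX$. On moving domains these norms are taken slice by slice, and derivatives are distributional derivatives in the space-time domain. Constants may always depend on the reference geometry, $b$ and $p$. They never depend on $\eps$ or $\gamma$.

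\subsection{The geometry}
Fix $L>0$ such that $(\mathbf y,s)\mapsto\vp(\mathbf y)+s\bn(\mathbf y)$ is a diffeomorphism of $\omega\times(-L,L)$ onto a neighbourhood $S_L$ of $\partial\Omega$. Let $a(\mathbf y,s)>0$ be its Jacobian. For $\|\eta\|_\infty<L$, the domain $\Omega_\eta$ coincides with $\Omega$ outside $S_L$ and with $\{s<\eta(\mathbf y)\}$ inside. We have
\begin{equation}\label{nnu}
\bn\cdot\bm\nu_\eta=a(\cdot,\eta).
\end{equation}
For $0<\ell<L$ and $N>0$ put
\[
\cA=\cA(\ell,N)=\{\eta:\ \|\eta\|_\infty\le\ell,\ \|\eta\|_{H^{7/2}}\le N\}.
\]
We use a regularising Hanzawa transform, as in the theory of water waves \cite{La}. Choose a smooth function $\chi$ with $\chi=0$ near $-L$, $\chi=1$ near $0$ and $0\le\ell\chi'<1$. In $\overline\Omega\cap S_L$ set
\[
\Psi_\eta:(\mathbf y,s)\mapsto\Big(\mathbf y,\ s+\chi(s)\big(e^{\kappa s\sqrt{-\Delta_{\mathbf y}}}\eta\big)(\mathbf y)\Big),
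\]
and let $\Psi_\eta$ be the identity in the rest of $\Omega$. The Poisson semigroup contracts $L^\infty$. Hence, for small $\kappa=\kappa(\cA)>0$, the $s$-derivative of the last component has a positive lower bound on $\cA$. So $\Psi_\eta:\overline\Omega\to\overline{\Omega_\eta}$ is a diffeomorphism with $\Psi_\eta\circ\vp=\vp_\eta$.

The map $\eta\mapsto\Psi_\eta-\mathrm{id}$ is linear. By elliptic regularity it is bounded as a map
\begin{equation}\label{ext}
W^{k-1/r,r}(\omega)\to W^{k,r}(\Omega)\qquad(k\ge1,\ 1<r<\infty).
\end{equation}
Thus, for $\eta\in\cA$, the maps $\Psi_\eta$ are bounded in $H^4(\Omega)\subset W^{3,p}(\Omega)\subset C^2(\overline\Omega)$, and their Jacobians are bounded from below. The constants in the inequalities of Sobolev and Korn, and in the trace inequalities on $\Omega_\eta$, are uniform on $\cA$.

\subsection{The configuration space}
Let $L^2_M$ and $H^1_M$ be the Lebesgue and Sobolev spaces over $B$ with weight $M$. Dilation and mollification show that $C^\infty(\overline B)$ is dense in both. Let $\cL=1-M^{-1}\Div_\bq(M\nabla_\bq\,\cdot)$ be the self-adjoint operator in $L^2_M$ with quadratic form $\|\cdot\|_{H^1_M}^2$. Put
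\[
\theta=0\ \text{ if }b>2,\qquad\theta=\tfrac12\ \text{ if }0<b\le2 .
\]
For $k=-1,0,1$ let $\cH_k$ be the Hilbert space in the scale of $\cL$ with norm $|h|_k=\|\cL^{(\theta+k)/2}h\|_{L^2_M}$. For $b>2$ we simply have $\cH_0=L^2_M$ and $\cH_1=H^1_M$. The scalar product $\langle\cdot,\cdot\rangle$ of $\cH_0$ extends to a duality between $\cH_{-1}$ and $\cH_1$, and $\langle\cL h,h\rangle=|h|_1^2$. For a matrix $\bK$, define the drag operator $\cD(\bK):L^2_M\to(H^1_M)^*$ by
\[
(\cD(\bK)h,\psi)_{L^2_M}=\int_BMh\,\bK\bq\cdot\nabla_\bq\psi\dd\bq,
\]
and put $\cB(\bK)=1+\cD(\bK)$. The following lemma is proved in Section \ref{sec:FP}.

\begin{lemma}\label{lem:q}
For every $b>0$ the operator $\cL$ has compact resolvent, and
\[
|\cD(\bK)h|_{-1}\le c|\bK|\,|h|_0,\qquad|\bS_\bq(h)|\le c|h|_0 .
\]
Moreover $C^2(\overline B)\subset\cH_1$.
\end{lemma}

Equation \eqref{fp} together with the condition on $\partial B$ is understood, as usual, in the variational sense:
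\begin{equation}\label{fpa}
D_t\hf-\eps\Delta\hf+\cL\hf=\cB(\nabla\bu)\hf\quad\text{in }\cH_{-1},\text{ a.e. in }I\times\Omega_\eta .
\end{equation}

\subsection{The main result}
We consider datasets with
\begin{equation}\label{data}
\begin{gathered}
\bff\in H^1((0,\infty)\times\R^3),\qquad g\in H^1(0,\infty;L^2(\omega)),\\
\eta_0\in H^4(\omega),\quad\|\eta_0\|_\infty<L,\quad\eta_\star\in H^2(\omega),\\
\bu_0\in H^2(\Omega_{\eta_0}),\quad\Div\bu_0=0,\quad\bu_0\circ\vp_{\eta_0}=\eta_\star\bn,\\
0\le\hf_0\in W^{1,p}(\Omega_{\eta_0};\cH_0)\cap L^2(\Omega_{\eta_0};\cH_1).
\end{gathered}
\end{equation}
The \emph{size} of a dataset is the sum of these norms and of $(L-\|\eta_0\|_\infty)^{-1}$. For $b\le2$ the last claim of Lemma \ref{lem:q} shows that no boundary condition on $\partial B$ is hidden in \eqref{data}.

\begin{definition}[Strong solution]\label{def}
We call $(\eta,\bu,\pi,\hf)$ a strong solution on $I$ if the following holds.
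\begin{itemize}
\item[(a)] $\eta\in L^\infty_tH^4\cap W^{1,\infty}_tH^2\cap W^{2,\infty}_tL^2$ and $\|\eta\|_{L^\infty(I\times\omega)}<L$.
\item[(b)] $\bu\in L^\infty_tH^2\cap L^2_tW^{2,p}$, $\partial_t\bu\in L^\infty_tL^2\cap L^2_tH^1$ and $\pi\in L^\infty_tH^1$.
\item[(c)] $\hf\in L^\infty_tW^{1,p}(\Omega_\eta;\cH_0)\cap L^\infty_tL^2(\Omega_\eta;\cH_1)$ and $\partial_t\hf,\ \sqrt\eps\,\nabla^2\hf\in L^2_tL^2(\Omega_\eta;\cH_0)$.
\item[(d)] Equations \eqref{shell}, \eqref{ns}, \eqref{fpa}, the first two conditions in \eqref{bc}, and \eqref{ic} hold almost everywhere.
\end{itemize}
\end{definition}

For datasets of size at most $K$ we use the transform associated with
\[
\cA_K=\cA\big(L-\tfrac1{2K},K+1\big).
\]
Given two solutions with displacements in $\cA_K$, put $\overline\bu_i=\bu_i\circ\Psi_{\eta_i}$, $h_i=\hf_i\circ\Psi_{\eta_i}$ and
\[
D(t)=\|\eta_1-\eta_2\|_{H^2}+\|\partial_t\eta_1-\partial_t\eta_2\|_2+\|\overline\bu_1-\overline\bu_2\|_2+\|h_1-h_2\|_{L^2(\Omega;\cH_0)} .
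\]

\begin{theorem}\label{thm:main}
Let $b>0$ and $\eps,\gamma\in[0,1]$. For every dataset satisfying \eqref{data} there is a unique maximal strong solution of \eqref{shell}--\eqref{ic}, defined on an interval $[0,T_{\max})$, and $\hf\ge0$. For every $K$ there are $T_*>0$ and $C$, independent of $\eps$ and $\gamma$, such that the following holds for data of size at most $K$.
\begin{itemize}
\item[(a)] We have $T_{\max}>T_*$. On $(0,T_*)$ the displacement stays in $\cA_K$, and all norms in Definition \ref{def} are bounded by $C$.
\item[(b)] Two solutions with the same forces and with parameters $(\eps_1,\gamma_1)$, $(\eps_2,\gamma_2)$ satisfy
\[
\sup_{[0,T_*]}D+\|\overline\bu_1-\overline\bu_2\|_{L^2(0,T_*;H^1)}\le C\big(D(0)+|\sqrt{\eps_1}-\sqrt{\eps_2}|+|\gamma_1-\gamma_2|\big).
\]
\item[(c)] The rate in \textup{(b)} is optimal. If $K$ is large, there is $c>0$ such that for every small $\eps>0$ there is a dataset of size at most $K$ whose solutions with parameters $(\eps,\gamma)$ and $(0,\gamma)$ satisfy $D(T_*)\ge c\sqrt\eps$.
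\item[(d)] If $T_{\max}<\infty$, then
\[
\sup_{t<T_{\max}}\|\eta(t)\|_\infty=L\qquad\text{or}\qquad\int_0^{T_{\max}}\|\nabla\bu\|_{L^\infty(\Omega_{\eta(t)})}^2\dd t=\infty .
\]
\end{itemize}
\end{theorem}

\begin{remark}
The solutions in \cite[Definition 2.3]{BM} are smoother than ours, in keeping with their smoother data. They have all the regularity required in Definition \ref{def}. In particular, their initial values satisfy \eqref{data}.
\end{remark}

\begin{remark}
Data with $\hf_0\in W^{1,r}$, $r\ge4$, are covered since the domain is bounded. We do not claim that the regularity in \eqref{data} or the exponent $2$ in (d) is optimal. The Newtonian case $\hf=0$ of the existence statement is not new; see \cite{BMSS,BMSS2}, and \cite{BG} for much rougher data when $\gamma>0$.
\end{remark}

\section{Solving the solvent-structure problem}\label{sec:FS}

\subsection{Transformation to the reference domain}
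For $\eta\in\cA$ write $\Psi=\Psi_\eta$, $J=\det\nabla\Psi$, $P=J^{-1}\nabla\Psi$ and
\[
\cP_\eta\bv=(P\bv)\circ\Psi^{-1}.
\]
This Piola transform preserves solenoidality. Since $P$ is bounded in $W^{2,p}$, it is an isomorphism $W^{k,r}(\Omega)\to W^{k,r}(\Omega_\eta)$ for $k\le2$ and $r\in\{2,p\}$, uniformly on $\cA$. In the coordinates $(\mathbf y,s)$ the matrix $\nabla\Psi$ is triangular, which gives $P\bn=a(\cdot,0)a(\cdot,\eta)^{-1}\bn$ on $\partial\Omega$. We introduce the fixed space
\[
V=\big\{\bv\in H^1(\Omega):\ \Div\bv=0,\ \bv\circ\vp=a(\cdot,0)^{-1}v_\omega\bn\ \text{ with }v_\omega\in H^2(\omega)\big\},
\]
normed by $\|\bv\|_{H^1}+\|v_\omega\|_{H^2}$. For $\bv\in V$ we then have
\begin{equation}\label{piola}
(\cP_\eta\bv)\circ\vp_\eta=a(\cdot,\eta)^{-1}v_\omega\bn .
\end{equation}
The functions $v_\omega$ that occur are exactly those in $H^2(\omega)$ with mean zero. We also use the weaker norms
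\[
\|\bv\|_\sH^2=\|\bv\|_2^2+\|v_\omega\|_2^2,\qquad\|\bv\|_\sD^2=\|\bv\|_{H^1}^2+\gamma\|v_\omega\|_{H^1}^2 .
\]
By the trace theorem, $\|\bv\|_\sH+\|v_\omega\|_{H^{1/2}}\le C\|\bv\|_{H^1}$.

We recall the steady Stokes theory in $C^2$-domains \cite[Theorem IV.6.1]{Ga}. Let $r\in\{2,p\}$, and let $\bu\in H^1(\Omega_\eta)$ be a weak solution of $-\Delta\bu+\nabla\pi=\mathbf g$, $\Div\bu=0$. Then
\begin{equation}\label{stokes}
\|\bu\|_{W^{2,r}}+\|\nabla\pi\|_r\le C\big(\|\mathbf g\|_r+\|\bu\circ\vp_\eta\|_{W^{2-1/r,r}}\big)
\end{equation}
whenever the right-hand side is finite. The constant is uniform on $\cA$. Indeed, pulled back by $\cP_\eta$, the Stokes problem is an isomorphism between fixed spaces that depends continuously on $\Psi_\eta\in W^{3,p}$, and $\cA$ is compact in $W^{3-1/p,p}(\omega)$.

To estimate the boundary term in \eqref{stokes} for $r=p$, we use
\begin{equation}\label{emb}
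H^{3-3/p}(\omega)\subset W^{2-1/p,p}(\omega)\subset W^{1,\infty}(\omega),\qquad 2<3-\tfrac3p<\tfrac94 .
\end{equation}
We combine this with the inequality
\begin{equation}\label{interp}
\int_0^t\|\partial_tz\|_{H^{9/4}}^2\le2\sup_{(0,t)}\|\partial_tz\|_{H^1}\|z\|_{H^{7/2}}+\int_0^t\|\partial_t^2z\|_{H^{1/2}}\|z\|_{H^4},
\end{equation}
which follows from an integration by parts in time for each eigenmode of $\Delta_{\mathbf y}$.

We now change the variable for the shell. Keep $a$ unchanged for $|s|\le\ell$, and extend it to a smooth positive function on $\omega\times\R$ that equals $1$ for large $|s|$. Define
\[
\zeta=\int_0^\eta a(\cdot,s)\dd s,\qquad\text{with inverse}\qquad\eta=\Theta(\cdot,\zeta).
\]
By \eqref{piola}, the kinematic condition for $\bu=\cP_\eta\bv$ becomes $\partial_t\zeta=v_\omega$. The elastic energy becomes $\cW(\zeta)=\frac12\|\Delta_{\mathbf y}\Theta(\cdot,\zeta)\|_2^2$, and
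\[
\cW'(\zeta)[z]=\int_\omega\Delta_{\mathbf y}\eta\,\Delta_{\mathbf y}\big(z/a(\cdot,\eta)\big).
\]

\begin{lemma}\label{lem:W}
The functional $\cW$ is smooth on $H^2(\omega)$. On bounded sets its derivatives are bounded and
\begin{equation}\label{garding}
\cW''(\zeta)[z,z]\ge c\|z\|_{H^2}^2-C\|z\|_2^2 .
\end{equation}
If $\zeta_1,\zeta_2$ lie in a bounded subset of $W^{1,\infty}_tH^2$ and $z=\zeta_1-\zeta_2$, then
\begin{equation}\label{mono}
\int_0^t\big(\cW'(\zeta_1)-\cW'(\zeta_2)\big)[\partial_tz]\ge c\|z(t)\|_{H^2}^2-C\Big(\|z(t)\|_2^2+\|z(0)\|_{H^2}^2+\int_0^t\|z\|_{H^2}^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
The space $H^2(\omega)$ is an algebra on which smooth functions act smoothly. This gives the first claims. We have
\[
\cW''(\zeta)[z,z]=\|\Delta_{\mathbf y}(\Theta_\zeta z)\|_2^2+\int_\omega\Delta_{\mathbf y}\eta\,\Delta_{\mathbf y}(\Theta_{\zeta\zeta}z^2).
\]
The first term dominates $c\|z\|_{H^2}^2-C\|z\|_2^2$, since $1/\Theta_\zeta$ is bounded in $H^2$. The second is bounded in modulus by $C\|z\|_\infty\|z\|_{H^2}\le C\|z\|_2^{1/2}\|z\|_{H^2}^{3/2}$. This proves \eqref{garding}.

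The integrand in \eqref{mono} equals $\mathcal Q[z,\partial_tz]$ with $\mathcal Q=\int_0^1\cW''(\zeta_2+\tau z)\dd\tau$. This form is symmetric, satisfies \eqref{garding}, and has a bounded time derivative. An integration by parts in time gives \eqref{mono}.
\end{proof}

\subsection{The decoupled problem}
Fix a dataset of size at most $K$, and let $\cA=\cA_K$ and $T\le1$. Put $\bv_0=\cP_{\eta_0}^{-1}\bu_0\in V\cap H^2(\Omega)$, and let $\zeta_0$ correspond to $\eta_0$. A prime on a function of time denotes $\partial_t$. To $\bv:\overline I\to V$ with $\bv(0)=\bv_0$ we associate
\[
\zeta=\zeta_0+\int_0^tv_\omega,\qquad\eta=\Theta(\cdot,\zeta),
\]
and the quantity
\[
\|\bv\|_\cX=\|\bv\|_{L^\infty_tH^2\cap L^2_tW^{2,p}}+\|\bv'\|_{L^\infty_t\sH\cap L^2_tH^1}+\|v_\omega\|_{L^\infty_tH^2}+\|\zeta\|_{L^\infty_tH^4}.
\]
Let $\cX_R$ be the set of such $\bv$ with $\|\bv\|_\cX\le R$ and $\|\bv\|_{L^2_tW^{2,p}}\le1$.

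Take $\tilde\bv\in\cX_R$, with associated functions $\tilde\zeta,\tilde\eta$. Interpolation gives $\|\tilde\zeta-\zeta_0\|_{L^\infty_tH^{7/2}}\le C_RT^{1/4}$, so $\tilde\eta(t)\in\cA$ if $T$ is small. From now on $\Psi,J,P,\cP$ refer to $\tilde\eta$. We put
\begin{gather*}
\tilde a=a(\cdot,\tilde\eta),\qquad\bw=\partial_t\Psi,\qquad\bc=(\nabla\Psi)^{-1}(P\tilde\bv-\bw),\\
\bF=\bff\circ\Psi-P'\tilde\bv-\nabla(P\tilde\bv)\bc,\qquad G=g+\tilde a^{-3}\,\partial_sa(\cdot,\tilde\eta)\,\tilde v_\omega^2 .
\end{gather*}
By \eqref{piola}, $\bc=0$ on $\partial\Omega$. Let $\bS$ be a symmetric tensor field on $I\times\Omega$ with
\begin{equation}\label{Sbound}
\|\bS\|_{L^\infty_tW^{1,p}}+\|\bS'\|_{L^2_tL^2}\le K_1 .
\end{equation}
Define the time-dependent forms
\begin{align*}
\fm(\bv,\bphi)&=\int_\Omega JP\bv\cdot P\bphi+\int_\omega\tilde a^{-2}v_\omega\phi_\omega,\\
\fd(\bv,\bphi)&=2\int_{\Omega_{\tilde\eta}}\bD\cP\bv:\bD\cP\bphi+\gamma\int_\omega\nabla_{\mathbf y}(v_\omega/\tilde a)\cdot\nabla_{\mathbf y}(\phi_\omega/\tilde a),\\
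\fl(\bphi)&=\int_\Omega J\bF\cdot P\bphi-\int_\Omega J\,\bS:\big(\nabla(P\bphi)(\nabla\Psi)^{-1}\big)+\int_\omega G\phi_\omega/\tilde a .
\end{align*}
The decoupled problem is to find $\bv$ with $\bv(0)=\bv_0$ and
\begin{equation}\label{dec}
\fm(\bv',\bphi)+\fd(\bv,\bphi)+\cW'(\zeta)[\phi_\omega]=\fl(\bphi)\qquad\text{for all }\bphi\in V\text{ and a.e. }t .
\end{equation}
The elastic force in \eqref{dec} is evaluated at the unknown $\zeta$ rather than at $\tilde\zeta$. If $\bv=\tilde\bv$ and $\bS=\bS_\bq(\hf)\circ\Psi$, then \eqref{dec} is the weak form of \eqref{shell}--\eqref{ns} for $\bu=\cP\bv$, with the test functions $\cP\bphi$ and $\phi_\omega/\tilde a$.

\begin{proposition}\label{prop:FS}
There are $R$ and $T_0>0$, depending only on $K$ and $K_1$, such that the following holds for $T\le T_0$. The set $\cX_R$ is not empty. For every $\tilde\bv\in\cX_R$ and every $\bS$ satisfying \eqref{Sbound}, problem \eqref{dec} has a unique solution $\bv\in\cX_R$. If $\bv=\tilde\bv$, there is a pressure $\pi$, bounded in $L^\infty_tH^1$ in terms of $K$ and $K_1$, such that $(\eta,\cP\bv,\pi)$ solves \eqref{shell}--\eqref{ns} a.e. with the polymer stress $\bS\circ\Psi^{-1}$.
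\end{proposition}

\begin{proof}
In this proof $C$ depends only on $K$ and $K_1$, while $C_R$ may also depend on $R$. The time $T$ is small in terms of $R$, and $\alpha>0$ denotes an exponent depending only on $p$.

\emph{Step 1: the coefficients.} Put $\lambda=1+\|\tilde\bv\|_{W^{2,p}}$, so that $\|\lambda\|_{L^2(I)}\le2$. Since $\tilde\eta'=\tilde v_\omega/\tilde a$, we obtain from \eqref{ext} and \eqref{emb}
\[
\|\bw\|_{W^{2,p}}+\|P'\|_{W^{1,p}}+\|\tilde a'\|_{W^{1,\infty}}\le C\lambda,\qquad\|\bw\|_{L^\infty_tH^2}+\|\bw'\|_{L^2_tH^1}\le C_R .
\]
Functions in $W^{1,p}(\Omega)$ are multipliers of $H^1(\Omega)$. Writing the forms as integrals over $\Omega$ and using Korn's inequality, we find
\begin{equation}\label{forms}
\begin{gathered}
\fm(\bv,\bv)\sim\|\bv\|_\sH^2,\qquad\fd(\bv,\bv)+\|\bv\|_\sH^2\sim\|\bv\|_\sD^2,\\
|\fm'(\bv,\bphi)|\le C\lambda\|\bv\|_\sH\|\bphi\|_\sH,\qquad|\fd'(\bv,\bphi)|\le C\lambda\|\bv\|_\sD\|\bphi\|_\sD .
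\end{gathered}
\end{equation}
Here $\fm'$ and $\fd'$ denote the forms with differentiated coefficients.

Let $Z^k=L^\infty_tH^k\cap H^1_tH^{k-1}$ over $\Omega$, for $k=1,2$. The embeddings $H^2\subset L^\infty$ and $H^1\subset L^6$ show that $Z^2$ is an algebra and that $Z^2\cdot Z^1\subset Z^1$. The functions $\tilde\bv,\bw,\nabla\Psi,P,\bc$ are bounded in $Z^2$, and $P'$, $\nabla(P\tilde\bv)$ are bounded in $Z^1$, all by $C_R$. Hence
\[
\|\bF\|_{H^1_tL^2\cap L^2_tH^1}+\|G\|_{H^1_tL^2}\le C_R .
\]
The values $\bF(0)$ and $G(0)$ are determined by the data and are bounded by $C$ in $L^2$. For small $T$ it follows that
\begin{equation}\label{FG}
\|\bF\|_{L^\infty_tL^2}+\|G\|_{L^\infty_tL^2}\le C,\qquad\|\bF\|_{L^2_tL^p}\le C_RT^\alpha .
\end{equation}
Moreover,
\[
|\fl'(\bphi)|\le\rho_1\|\bphi\|_\sH+\rho_2\|\bphi\|_{H^1},
\]
where $\|\rho_1\|_{L^1(I)}\le C_RT^{1/2}\le1$, and where $\rho_2=C(\|\bS'\|_2+\lambda\|\bS\|_2)$ satisfies $\|\rho_2\|_{L^2(I)}\le C$.

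\emph{Step 2: the acceleration estimate.} Choose finite-dimensional spaces $V_1\subset V_2\subset\cdots$ with dense union in $V$ and with $\bv_0\in V_1$. Restricted to $V_n$, problem \eqref{dec} is a system of ordinary differential equations for $(\bv^n,\zeta^n)$. It has a local solution with $\bv^n\in H^2_tV_n$. We omit the index $n$ in this step.

At $t=0$ we integrate by parts in
\[
\fl(\bphi)-\fd(\bv_0,\bphi)-\cW'(\zeta_0)[\phi_\omega].
\]
The tensor $2\bD\bu_0+\bS(0)\circ\Psi_{\eta_0}^{-1}$ belongs to $H^1$, so its divergence and its trace belong to $L^2$. The functions $\Delta_{\mathbf y}\eta_\star$ and $\Delta_{\mathbf y}^2\eta_0$ belong to $L^2$ as well. The expression is therefore bounded by $C\|\bphi\|_\sH$. Taking $\bphi=\bv'(0)$ gives $\|\bv'(0)\|_\sH\le C$. No compatibility of accelerations is needed for this.

Next we differentiate \eqref{dec} in time and test with $\bv'$:
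\begin{multline*}
\frac12\ddt\Big(\fm(\bv',\bv')+\cW''(\zeta)[v_\omega,v_\omega]\Big)+\fd(\bv',\bv')\\
=-\tfrac12\fm'(\bv',\bv')-\fd'(\bv,\bv')+\tfrac12\cW'''(\zeta)[v_\omega,v_\omega,v_\omega]+\fl'(\bv').
\end{multline*}
Suppose that $\|\zeta-\zeta_0\|_{H^2}\le1$. By \eqref{garding}, for a large constant $C_1$,
\[
E:=\fm(\bv',\bv')+\cW''(\zeta)[v_\omega,v_\omega]+C_1\|\bv\|_\sD^2\sim\|\bv'\|_\sH^2+\|v_\omega\|_{H^2}^2+\|\bv\|_\sD^2 .
\]
Step 1 and Young's inequality yield
\[
E'+c\|\bv'\|_\sD^2\le C(\lambda^2+\rho_1)(1+E)+C\rho_2^2+CE^{3/2},\qquad E(0)\le C .
\]
As long as we also have $\int_0^tE^{3/2}\le1$, Gr\"onwall's lemma gives $E\le C$. For small $T$ both side conditions then hold with strict inequality, so they persist. The approximate solutions thus exist on $I$ and satisfy
\begin{equation}\label{acc}
\|\bv'\|_{L^\infty_t\sH\cap L^2_tH^1}+\|\bv\|_{L^\infty_tV}\le C .
\end{equation}

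\emph{Step 3: the limit.} A subsequence of $(\bv^n)$ converges to some $\bv$, weakly-$*$ in the spaces of \eqref{acc} and strongly in $C(\overline I;\sH)$. To pass to the limit in $\cW'$ we need strong convergence of $\zeta^n$ in $H^2$.

Choose $\bphi^n\in L^2_tV_n$ with $\bphi^n\to\bv$ in $L^2_tV$. Test the $n$-th equation with $\bv^n-\bphi^n$ and integrate over $(0,t)$. The terms with $\fm$ and $\fl$ tend to zero, and the term with $\fd$ has a nonnegative lower limit. By weak convergence, $\int_0^t\cW'(\zeta)[v^n_\omega-v_\omega]\to0$. Hence
\[
\limsup_{n\to\infty}\int_0^t\big(\cW'(\zeta^n)-\cW'(\zeta)\big)[\partial_t(\zeta^n-\zeta)]\le0 .
\]
Put $y(t)=\limsup_n\|\zeta^n(t)-\zeta(t)\|_{H^2}^2$. By \eqref{mono} and Fatou's lemma, this bounded function satisfies $y(t)\le C\int_0^ty$. So $y=0$, and $\bv$ solves \eqref{dec}.

\emph{Step 4: spatial regularity.} Test functions with $\phi_\omega=0$ show that, for a.e. $t$, the field $\bu=\cP\bv$ solves
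\[
-\Delta\bu+\nabla\pi=(\bF-P\bv')\circ\Psi^{-1}+\Div(\bS\circ\Psi^{-1})\ \text{ in }\Omega_{\tilde\eta},\qquad\bu\circ\vp_{\tilde\eta}=\tilde a^{-1}v_\omega\bn .
\]
By \eqref{stokes}, \eqref{FG} and \eqref{acc}, $\|\bv\|_{H^2}+\|\nabla\pi\|_2\le C$. Put $\bT=2\bD\bu-\pi\mathbb I+\bS\circ\Psi^{-1}$ and
\[
H=G-\bn\cdot(\bT\circ\vp_{\tilde\eta})\bm\nu_{\tilde\eta}-v_\omega'/\tilde a+\gamma\Delta_{\mathbf y}(v_\omega/\tilde a).
\]
Integrating by parts in \eqref{dec}, we obtain $\cW'(\zeta)[z]=\int_\omega Hz/\tilde a$ for all $z\in H^2(\omega)$ with mean zero. By \eqref{nnu}, adding a constant to $\pi$ adds the same constant to $H/\tilde a$. We choose this constant so that the identity holds for all $z\in H^2(\omega)$. It then reads
\begin{equation}\label{bilap}
\Delta_{\mathbf y}^2\eta=a(\cdot,\eta)\,H/\tilde a .
\end{equation}
Integrating \eqref{bilap} over $\omega$ bounds the mean of $\pi$. Thus $\|\pi\|_{H^1}+\|H\|_2\le C$, and so $\|\eta\|_{H^4}+\|\zeta\|_{H^4}\le C$. If $\bv=\tilde\bv$, the Stokes system above is \eqref{ns}, and \eqref{bilap} is \eqref{shell}.

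The trace theorem and \eqref{acc} bound $\zeta''=v_\omega'$ in $L^2_tH^{1/2}$. So \eqref{interp} bounds $v_\omega$ in $L^2_tH^{9/4}$. Interpolating with the bounds in \eqref{acc}, we get
\[
\|v_\omega\|_{L^2_tH^{3-3/p}}+\|\bv'\|_{L^2_tL^p}\le CT^\alpha .
\]
Now \eqref{stokes} with $r=p$, together with \eqref{emb}, \eqref{Sbound} and \eqref{FG}, gives $\|\bv\|_{L^2_tW^{2,p}}\le C_RT^\alpha\le1$. Altogether $\|\bv\|_\cX\le C$, with $C$ independent of $R$.

\emph{Step 5: the choice of $R$.} Let $\mathcal Ez\in V$ solve the homogeneous Stokes system in $\Omega$ with $(\mathcal Ez)_\omega=z$. This operator maps $H^{k-1/2}(\omega)$ to $H^k(\Omega)$ for $k\ge1$ and, by duality, $L^2(\omega)$ to $L^2(\Omega)$. Let $\mathbf A$ be the Dirichlet Stokes operator in $\Omega$, and set
\[
\bv^*(t)=\mathcal E\big(e^{t\Delta_{\mathbf y}}v_{0,\omega}\big)+e^{-t\mathbf A}(\bv_0-\mathcal Ev_{0,\omega}).
\]
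Since $\bv_0-\mathcal Ev_{0,\omega}\in D(\mathbf A)$, the spectral theorem gives $\|\bv^*\|_\cX+\|\bv^*\|_{L^2_tH^3}\le C$. By interpolation, $\|\bv^*\|_{L^2_tW^{2,p}}\le CT^\alpha$. We choose $R$ larger than the constants $C$ in this step and in Step 4, and then we choose $T_0$. Uniqueness follows from Lemma \ref{lem:FSstab} below.
\end{proof}

\subsection{A stability estimate}
For two sets of objects indexed by $i=1,2$, we write $\delta$ for the difference, as in $\delta\bv=\bv_1-\bv_2$. Put
\[
e(t)=\|\delta\bv\|_\sH+\|\delta\zeta\|_{H^2},\qquad\dist(\bv_1,\bv_2)=\sup_Ie+\|\delta\bv\|_{L^2_tH^1},
\]
and define $\tilde e$ in the same way for $\tilde\bv_1,\tilde\bv_2$. Suppose that $\|\tilde\bv_i\|_\cX\le R$ and $\tilde\eta_i(t)\in\cA$. Then \eqref{ext} and the product rule $H^2\cdot H^1\subset H^1$ give
\begin{equation}\label{dgeo}
\begin{aligned}
\|\delta\tilde a\|_{H^2}+\|\delta\Psi\|_{H^2}+\|\delta P\|_{H^1}+\|\delta J\|_{H^1}+\|\delta(\nabla\Psi)^{-1}\|_{H^1}&\le C\tilde e,\\
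\|\delta\bw\|_{H^1}+\|\delta P'\|_2+\|\delta(P\tilde\bv)\|_{H^1}+\|\delta\bc\|_{H^1}&\le C(\tilde e+\|\delta\tilde\bv\|_{H^1}).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:FSstab}
For $i=1,2$ let $\bv_i$ solve \eqref{dec} for $(\tilde\bv_i,\bS_i,\gamma_i)$, with the same forces but possibly different initial data. Assume that $T\le1$, $\tilde\eta_i(t)\in\cA$, $\|\tilde\bv_i\|_\cX+\|\bv_i\|_\cX\le R$, and that \eqref{Sbound} holds. Then
\[
\dist(\bv_1,\bv_2)\le C\Big(e(0)+|\delta\gamma|+\|\delta\bS\|_{L^2_tL^2}+T^{1/2}\dist(\tilde\bv_1,\tilde\bv_2)\Big),
\]
where $C$ depends only on $\cA$, $R$, $K_1$ and the norms of the forces.
\end{lemma}

\begin{proof}
Subtracting the two equations gives
\begin{multline*}
\fm_1(\delta\bv',\bphi)+\fd_1(\delta\bv,\bphi)+\big(\cW'(\zeta_1)-\cW'(\zeta_2)\big)[\phi_\omega]\\
=\delta\fl(\bphi)-\delta\fm(\bv_2',\bphi)-\delta\fd(\bv_2,\bphi).
\end{multline*}
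We estimate the right-hand side by \eqref{dgeo}. The volume term in $\delta\fm$ is at most $C\|\delta\nabla\Psi\|_6\|\bv_2'\|_2\|\bphi\|_3$, and the surface term is at most $C\|\delta\tilde a\|_\infty\|v_{2,\omega}'\|_2\|\phi_\omega\|_2$. For the viscous term in $\delta\fd$ we use that $\nabla(P_2\bv_2)$ is bounded in $L^6$, and that
\[
\|\delta P\,\bv_2\|_{H^1}\le C\tilde e,\qquad\|\nabla(\delta P\,\bphi)\|_{3/2}\le C\tilde e\|\bphi\|_{H^1}.
\]
In the damping term we move both derivatives onto $v_{2,\omega}/\tilde a_i\in H^2$, which gives the bound $C(\tilde e+|\delta\gamma|)\|\phi_\omega\|_2$.

Since $\cA$ is convex and $\Psi_\eta$ is affine in $\eta$, we have $\|\delta(\bff\circ\Psi)\|_2\le C\|\nabla\bff\|_2\|\delta\Psi\|_\infty$. Therefore
\[
\|\delta\bF\|_2+\|\delta G\|_2\le\rho:=C\big(\|\delta\tilde\bv\|_{H^1}+(1+\|\nabla\bff\|_2)\tilde e\big).
\]
In the remaining terms of $\delta\fl$ we use that $\bF_2$, $G_2$ are bounded in $L^2$ and that $\bS_2$ is bounded in $L^\infty$. Altogether the right-hand side is at most
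\[
C\big(\tilde e+|\delta\gamma|+\|\delta\bS\|_2\big)\|\bphi\|_{H^1}+C\rho\|\bphi\|_\sH,\qquad\text{where}\quad\|\rho\|_{L^1(I)}\le CT^{1/2}\dist(\tilde\bv_1,\tilde\bv_2).
\]
We take $\bphi=\delta\bv$ and use \eqref{forms}, \eqref{mono} and $\|\delta\zeta(t)\|_2\le e(0)+\int_0^te$. Gr\"onwall's lemma with the integrable weight $1+\|\tilde\bv_1\|_{W^{2,p}}$ gives the claim.
\end{proof}

\section{Solving the equation for the solute}\label{sec:FP}

We begin with Lemma \ref{lem:q}. Hardy inequalities have been used in a similar way for the FENE model in \cite{Mas}.

\begin{proof}[Proof of Lemma \ref{lem:q}]
Write $\|\cdot\|$ for the norm of $L^2_M$, and put $\varrho=b-|\bq|^2$. Fix $\sigma\in(\frac12,1)$ such that $\beta=\frac b2+1-2\sigma>0$. We have
\[
2b\beta\varrho^{\beta-1}=(3+2\beta)\varrho^\beta-\Div_\bq(\bq\varrho^\beta).
\]
Multiply by $h^2$ with $h\in C^\infty(\overline B)$, integrate by parts, and apply H\"older's inequality. This gives
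\[
\|\varrho^{-\sigma}h\|^2\le c\|\varrho^{1-2\sigma}h\|\,\|h\|_{H^1_M}\le c\|\varrho^{-\sigma}h\|^{2-1/\sigma}\|h\|^{1/\sigma-1}\|h\|_{H^1_M}.
\]
By H\"older's inequality again and by density,
\begin{equation}\label{hardy}
\|\varrho^{-s}h\|\le c\|h\|^{1-s}\|h\|_{H^1_M}^s\qquad(0\le s\le\sigma,\ h\in H^1_M).
\end{equation}
Together with Rellich's theorem on smaller balls, this shows that $H^1_M$ embeds compactly into $L^2_M$. If $b>2$, the two inequalities of the lemma follow from the Cauchy--Schwarz inequality and $\|\varrho^{-1}\|<\infty$. The last claim is then obvious.

Let $b\le2$. Denote by $h_j$, $j\ge0$, the spectral projection of $h$ onto $\{2^j\le\cL^{1/2}<2^{j+1}\}$. Consider
\[
I_{ji}=\int_BMh_j\,\bK\bq\cdot\nabla_\bq\psi_i\dd\bq .
\]
For $i\le j$ we use $|I_{ji}|\le c|\bK|2^i\|h_j\|\|\psi_i\|$. For $i>j$ we integrate by parts, which is justified by density and \eqref{hardy}. Since $|\nabla_\bq M|\le cM/\varrho$,
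\[
|I_{ji}|\le c|\bK|\big(\|h_j\|_{H^1_M}\|\psi_i\|+\|\varrho^{-\sigma}h_j\|\|\varrho^{\sigma-1}\psi_i\|\big)\le c|\bK|2^{\sigma j+(1-\sigma)i}\|h_j\|\|\psi_i\| .
\]
In both cases $|I_{ji}|\le c|\bK|2^{-(\sigma-1/2)|i-j|}|h_j|_0|\psi_i|_0$. Summing, we see that the drag form is bounded on $D(\cL^{1/4})\times D(\cL^{1/4})$. This is the first inequality.

The second inequality follows from
\[
\int_B\frac{M|h|}\varrho\dd\bq\le\|\varrho^{-\sigma}\|\sum_j\|\varrho^{\sigma-1}h_j\|\le c\sum_j2^{(1-\sigma)j}\|h_j\|\le c|h|_0 .
\]
Finally, if $h\in C^2(\overline B)$, then $|\cL h|\le c/\varrho$. The last display shows that $\cL h\in\cH_{-1}$, that is, $h\in\cH_1$.
\end{proof}

Now let $(\eta,\bu)$ be given, with the regularity in Definition \ref{def}(a),(b). Assume that $\Div\bu=0$, $\bu\circ\vp_\eta=\partial_t\eta\,\bn$ and $\eta(t)\in\cA$. Put
\[
\Lambda(t)=1+\|\nabla\bu(t)\|_\infty,\qquad m_0=\|\hf_0\|_{L^\infty(\cH_0)} .
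\]
Here and below, $L^r(\cH_k)$ stands for $L^r(\Omega_{\eta(t)};\cH_k)$, or for $L^r(\Omega;\cH_k)$ after pulling back.

\begin{theorem}\label{thm:FP}
Let $\hf_0$ be as in \eqref{data}. Then \eqref{fpa}, with $\eps\nabla\hf\cdot\bn_\eta=0$ and $\hf(0)=\hf_0$, has a unique solution in the class of Definition \ref{def}\textup{(c)}. It is nonnegative, and for $t\le T$ it satisfies
\begin{align}
\|\hf(t)\|_{L^\infty(\cH_0)}&\le e^{c\int_0^t\Lambda^2}m_0,\label{fp1}\\
\|\hf(t)\|_{L^2(\cH_1)}^2+\int_0^t\|D_t\hf\|_{L^2(\cH_0)}^2&\le ce^{c\int_0^t\Lambda^2}\Big[\|\hf_0\|_{L^2(\cH_1)}^2+\|\nabla\hf_0\|_{L^2(\cH_0)}^2\notag\\
&\qquad+m_0^2\Big(1+\|\nabla\bu_0\|_2+\int_0^t\|D_t\nabla\bu\|_2\Big)^2\Big],\label{fp2}\\
\|\nabla\hf(t)\|_{L^p(\cH_0)}^2&\le Ce^{C\int_0^t\Lambda^2}\Big[1+\|\nabla\hf_0\|_{L^p(\cH_0)}^2+m_0^2\int_0^t\|\nabla^2\bu\|_p^2\Big].\label{fp3}
\end{align}
The norm of $\sqrt\eps\,\nabla^2\hf$ in $L^2(0,t;L^2(\cH_0))$ is bounded in terms of the right-hand side of \eqref{fp3}. The constant $C$ depends on $\cA$, but $c$ does not.
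\end{theorem}

It is convenient to record the problem on the reference domain. Put $\Psi=\Psi_\eta$, $h=\hf\circ\Psi$, and
\begin{gather*}
\bK=(\nabla\bu)\circ\Psi,\qquad\bc=(\nabla\Psi)^{-1}(\bu\circ\Psi-\partial_t\Psi),\\
\mathbb G=(\nabla\Psi)^{-1}(\nabla\Psi)^{-\top},\qquad\mathbf e=-J^{-1}\mathbb G\nabla J .
\end{gather*}
Then the equation and the Neumann condition take the form
\begin{equation}\label{fpref}
\int_\Omega\big\langle\partial_th+\bc\cdot\nabla h+\cL h-\cB(\bK)h,\psi\big\rangle+\eps\int_\Omega\big(\langle\mathbb G\nabla h,\nabla\psi\rangle+\langle\mathbf e\cdot\nabla h,\psi\rangle\big)=0
\end{equation}
for all $\psi\in H^1(\Omega;\cH_0)\cap L^2(\Omega;\cH_1)$ and a.e. $t$.

\begin{proof}[Proof of Theorem \ref{thm:FP}]
\emph{Step 1: approximation.} The field $\bu\circ\Psi$ belongs to $Y:=L^2_tW^{2,p}\cap H^1_tH^1$. Taking traces, we find $\partial_t\eta\in L^2_tW^{2-1/p,p}\cap H^1_tH^{1/2}$. So $\mathbf z=\bu\circ\Psi-\partial_t\Psi$ belongs to $Y$ and vanishes on $\partial\Omega$.

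After enlarging $\cA$ slightly, choose smooth $\eta^k$ with values in $\cA$ such that $\eta^k\to\eta$ in $C(\overline I;H^{7/2})$ and $\partial_t\Psi_{\eta^k}\to\partial_t\Psi$ in $Y$. Choose smooth $\mathbf z^k\to\mathbf z$ in $Y$ that vanish on $\partial\Omega$, using the Dirichlet heat semigroup and mollification in time. Set
\[
\bu^k=(\partial_t\Psi_{\eta^k}+\mathbf z^k)\circ\Psi_{\eta^k}^{-1}.
\]
The boundary of $\Omega_{\eta^k}$ moves with $\bu^k$, although $\bu^k$ need not be solenoidal. After pulling back, $\nabla\bu^k$ converges in $L^2_tW^{1,p}\cap C(\overline I;L^2)$, and its material derivative converges in $L^2_tL^2$.

Let $\Pi_k$ be the projection onto the first $k$ eigenfunctions of $\cL$. Choose smooth data $\hf_0^k$ with values in the range of $\Pi_k$ that satisfy the Neumann condition and converge, after pulling back, in the spaces of \eqref{data}. The Neumann condition is achieved by subtracting a thin boundary layer, whose $W^{1,p}$-norm tends to zero with its width. With $\eps_k=\eps+1/k$ we solve
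\[
(\partial_t+\bu^k\cdot\nabla)f-\eps_k\Delta f+\cL f=\Pi_k\cB(\nabla\bu^k)f,\qquad\nabla f\cdot\bn_{\eta^k}=0,\qquad f(0)=\hf_0^k,
\]
for $f$ with values in the range of $\Pi_k$. On $\Omega$ this is a finite linear parabolic system with smooth coefficients, coupled only through terms of order zero. By Schauder theory \cite[Chapter IV]{LSU}, it has a solution in $C^{1,2}(\overline I\times\overline\Omega)$ that is smooth for $t>0$. In Steps 2--4 we omit $k$ and use Reynolds' formula $\ddt\int\Phi=\int(D_t\Phi+\Phi\Div\bu)$.

\emph{Step 2: the bound \eqref{fp1}.} By Lemma \ref{lem:q}, $\langle\cB f,f\rangle\le\frac12|f|_1^2+c\Lambda^2|f|_0^2$. Hence
\[
(D_t-\eps\Delta)|f|_0^2\le c\Lambda^2|f|_0^2,
\]
and $|f|_0^2$ satisfies the Neumann condition. The maximum principle gives \eqref{fp1}. Let $m$ denote the right-hand side of \eqref{fp1}.

\emph{Step 3: the bound \eqref{fp2}.} We test with $D_tf$ and use the identities
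\begin{align*}
\nabla D_tf&=D_t\nabla f+(\nabla\bu)^\top\nabla f,\\
\langle\cB f,D_tf\rangle&=D_t\langle\cB f,f\rangle-\langle\cB D_tf,f\rangle-\langle\cD(D_t\nabla\bu)f,f\rangle .
\end{align*}
Lemma \ref{lem:q} gives $|\langle\cB D_tf,f\rangle|\le c\Lambda|D_tf|_0|f|_1$. With $Q=\int(\eps|\nabla f|_0^2+|f|_1^2)$, we obtain
\[
\ddt\Big(Q-2\int\langle\cB f,f\rangle\Big)+\int|D_tf|_0^2\le c\Lambda^2Q+cm\|D_t\nabla\bu\|_2\,Q^{1/2}.
\]
Furthermore,
\[
2\Big|\int\langle\cB f,f\rangle\Big|\le\tfrac12Q+cm^2(1+\|\nabla\bu\|_2^2),\qquad\ddt\|\nabla\bu\|_2\le\|D_t\nabla\bu\|_2+c\Lambda\|\nabla\bu\|_2 .
\]
Integration in time, Young's inequality and Gr\"onwall's lemma give \eqref{fp2}. The shape of the domain has not entered so far.

\emph{Step 4: the bound \eqref{fp3}.} Let $W=1+|\nabla f|_0^2$. Differentiate the equation in $x_j$, multiply by $\partial_jf$, and sum over $j$. This gives
\begin{align*}
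\tfrac12(D_t-\eps\Delta)W+\eps|\nabla^2f|_0^2+|\nabla f|_1^2
&=-\partial_ju_i\langle\partial_if,\partial_jf\rangle+\big\langle\cB\partial_jf+\cD(\partial_j\nabla\bu)f,\partial_jf\big\rangle\\
&\le\tfrac12|\nabla f|_1^2+c\Lambda^2W+cm^2|\nabla^2\bu|^2 .
\end{align*}
On the boundary $\nabla f$ is tangential. Differentiating $\nabla f\cdot\bn_\eta=0$ along tangential directions gives
\[
\nabla W\cdot\bn_\eta=-2\langle(\nabla\bn_\eta)\nabla f,\nabla f\rangle .
\]
Since the curvature is bounded on $\cA$, we have $|\nabla W\cdot\bn_\eta|\le CW$. We multiply the pointwise inequality by $W^{p/2-1}$ and integrate by parts. Dropping nonnegative terms on the left, we get
\begin{multline*}
\frac1p\ddt\int W^{p/2}+\eps\int W^{p/2-1}|\nabla^2f|_0^2\\
\le C\eps\int_{\partial\Omega_\eta}W^{p/2}+c\Lambda^2\int W^{p/2}+cm^2\|\nabla^2\bu\|_p^2\Big(\int W^{p/2}\Big)^{1-2/p}.
\end{multline*}
The trace inequality in $W^{1,1}$ and the bound $|\nabla W|\le2W^{1/2}|\nabla^2f|_0$ yield
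\[
C\int_{\partial\Omega_\eta}W^{p/2}\le\frac12\int W^{p/2-1}|\nabla^2f|_0^2+C'\int W^{p/2}.
\]
The boundary term is thus absorbed, uniformly in $\eps$. It follows that
\[
\ddt\|W\|_{p/2}\le C\Lambda^2\|W\|_{p/2}+Cm^2\|\nabla^2\bu\|_p^2,
\]
which gives \eqref{fp3}. Since $W\ge1$, we also obtain the bound for $\sqrt\eps\,\nabla^2f$.

\emph{Step 5: the limit.} By Steps 2--4, the pulled back solutions are bounded in the spaces of Definition \ref{def}(c). The coefficients in \eqref{fpref} converge strongly. So a weak limit solves \eqref{fpref}, and it inherits the estimates by lower semicontinuity. Uniqueness follows from Lemma \ref{lem:FPstab} below.

Finally, we test \eqref{fpa} with $\hf_-=\min\{\hf,0\}$ in the scalar product of $L^2_M$. This is allowed because $\cH_0\subset L^2_M$ and $\cH_1\subset H^1_M$. We obtain
\[
\ddt\int\|\hf_-\|_{L^2_M}^2\le c\Lambda^2\int\|\hf_-\|_{L^2_M}^2,
\]
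so $\hf\ge0$.
\end{proof}

\begin{lemma}\label{lem:FPstab}
For $i=1,2$ let $\|\tilde\bv_i\|_\cX\le R$ and $\tilde\eta_i(t)\in\cA$, with $T\le1$. Let $h_i$ solve \eqref{fpref} for $(\tilde\eta_i,\cP_{\tilde\eta_i}\tilde\bv_i,\eps_i)$, with $\|h_i\|_{L^\infty_tW^{1,p}(\Omega;\cH_0)}\le R$. Then
\[
\sup_I\|\delta h\|_{L^2(\cH_0)}\le C(\cA,R)\Big(\|\delta h(0)\|_{L^2(\cH_0)}+|\sqrt{\eps_1}-\sqrt{\eps_2}|+\dist(\tilde\bv_1,\tilde\bv_2)\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $\eps_1\ge\eps_2$. Norms without a target space are $\cH_0$-valued in this proof. By \eqref{dgeo},
\[
\|\delta\bc\|_6+\|\delta\bK\|_2+\|\delta\mathbb G\|_6+\|\delta\mathbf e\|_2\le Cr,\qquad r:=\tilde e+\|\delta\tilde\bv\|_{H^1}.
\]
Put $\lambda=1+\|\tilde\bv_1\|_{W^{2,p}}$, so that $\|\Div\bc_1\|_\infty+\|\bK_1\|_\infty\le C\lambda$. Subtract the two equations \eqref{fpref} and test with $\delta h$. Since $\bc_1=0$ on $\partial\Omega$, the transport term equals $-\frac12\int\Div\bc_1\,|\delta h|_0^2$. Using the ellipticity of $\mathbb G_1$, the boundedness of $\mathbf e_1$ and Lemma \ref{lem:q}, we find
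\begin{align*}
\ddt\|\delta h\|_2^2&+\|\delta h\|_{L^2(\cH_1)}^2+c\eps_1\|\delta h\|_{H^1}^2\\
&\le C\lambda^2\|\delta h\|_2^2+C\|\delta\bc\|_6\|\nabla h_2\|_3\|\delta h\|_2+C\|\delta\bK\|_2\|h_2\|_\infty\|\delta h\|_{L^2(\cH_1)}\\
&\quad+C\eps_2\|\nabla h_2\|_3\big(\|\delta\mathbb G\|_6\|\nabla\delta h\|_2+\|\delta\mathbf e\|_2\|\delta h\|_6\big)+C(\eps_1-\eps_2)\|\nabla h_2\|_2\|\delta h\|_{H^1}.
\end{align*}
Now $\eps_1-\eps_2\le2\sqrt{\eps_1}(\sqrt{\eps_1}-\sqrt{\eps_2})$. Young's inequality therefore gives
\[
\ddt\|\delta h\|_2^2\le C\lambda^2\|\delta h\|_2^2+Cr^2+C(\sqrt{\eps_1}-\sqrt{\eps_2})^2,
\]
and Gr\"onwall's lemma completes the proof.
\end{proof}

\section{The fully coupled system}\label{sec:coupled}

In this section we prove all parts of Theorem \ref{thm:main} except (d).

\subsection{Existence, uniqueness and stability}
Fix data of size at most $K$. For $\tilde\bv\in\cX_R$, let $\hf$ be the solution from Theorem \ref{thm:FP} for $(\tilde\eta,\tilde\bu)$ with $\tilde\bu=\cP_{\tilde\eta}\tilde\bv$, and put $h=\hf\circ\Psi$. The bound $\|\tilde\bv\|_{L^2_tW^{2,p}}\le1$ gives $\|\tilde\bu\|_{L^2_tW^{2,p}}\le C(K)$. Moreover,
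\[
\int_I\|D_t\nabla\tilde\bu\|_2\le C_RT^{1/2},\qquad\|\bc\|_{L^2_tL^\infty}\le C_RT^{1/2},
\]
and both quantities are at most $1$ for small $T$. We have $\partial_th=(D_t\hf)\circ\Psi-\bc\cdot\nabla h$. So \eqref{fp1}--\eqref{fp3} and Lemma \ref{lem:q} show that $\bS=\bS_\bq(h)$ satisfies \eqref{Sbound}, with a constant $K_1=K_1(K)$ that does not depend on $R$.

Take the radius $R$ that Proposition \ref{prop:FS} provides for this $K_1$, and let $T$ be small. The solution of \eqref{dec} then defines a map
\[
\mathtt T:\cX_R\to\cX_R,\qquad\tilde\bv\mapsto\bv .
\]
The set $\cX_R$ is not empty. It is complete for the metric $\dist$, because the bounds that define it are stable under weak-$*$ limits.

Now consider two datasets with the same forces and two pairs of parameters, with associated maps $\mathtt T_1,\mathtt T_2$. Since $\|\delta\bS\|_{L^2_tL^2}\le cT^{1/2}\sup_I\|\delta h\|_{L^2(\cH_0)}$, Lemmas \ref{lem:FSstab} and \ref{lem:FPstab} give
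\begin{multline}\label{contr}
\dist(\mathtt T_1\tilde\bv_1,\mathtt T_2\tilde\bv_2)\le CT^{1/2}\dist(\tilde\bv_1,\tilde\bv_2)\\
+C\Big(e(0)+\|\delta h(0)\|_{L^2(\cH_0)}+|\sqrt{\eps_1}-\sqrt{\eps_2}|+|\gamma_1-\gamma_2|\Big).
\end{multline}
Choose $T=T_*(K)$ so small that, in addition, $CT_*^{1/2}\le\frac12$. Then $\mathtt T$ is a contraction. By Proposition \ref{prop:FS} and Theorem \ref{thm:FP}, its fixed point yields a strong solution on $(0,T_*)$ with $\hf\ge0$ and with the bounds in (a).

Next we apply \eqref{contr} to two fixed points and use Lemma \ref{lem:FPstab}. This proves (b). Indeed, by \eqref{dgeo} and the relations $\overline\bu=P\bv$, $\partial_t\eta=v_\omega/a(\cdot,\eta)$, the quantity $D$ is comparable to $e+\|\delta h\|_{L^2(\cH_0)}$, and $\|\delta\overline\bu\|_{H^1}\le C(e+\|\delta\bv\|_{H^1})$.

For uniqueness, take any two strong solutions on $(0,T)$ with the same data and parameters. Choose $\cA$ so that it contains both displacements. The fields $\bv_i=\cP_{\eta_i}^{-1}\bu_i$ have finite $\cX$-norms and solve \eqref{dec} with $\tilde\bv_i=\bv_i$. The two stability lemmas give \eqref{contr} on every subinterval of length at most $1$, with one and the same constant. Hence $\eta,\bu,\hf$ agree on a short interval, and by iteration on all of $(0,T)$. The pressure is then determined by \eqref{ns}, \eqref{shell} and \eqref{nnu}.

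By weak continuity in time, the values of a strong solution satisfy \eqref{data} at every instant. The construction can therefore be restarted, and we obtain a unique maximal solution with $T_{\max}>T_*$. Since $T_*$ depends only on the size of the data,
\begin{equation}\label{alt}
\text{if $T_{\max}<\infty$, then the size of $(\eta,\partial_t\eta,\bu,\hf)(t)$ tends to $\infty$ as $t\to T_{\max}$.}
\end{equation}

\subsection{Optimality of the rate}
Let $\bff,g,\eta_0,\eta_\star,\bu_0$ vanish, and let $\hf_0=\rho_0(\mathbf x)$ be independent of $\bq$. An integration by parts gives $\bS_\bq(1)=\mathbb I$. So the solution is
\[
\eta=0,\qquad\bu=0,\qquad\hf=\pi=e^{\eps t\Delta}\rho_0,
\]
where $\Delta$ is the Neumann Laplacian in $\Omega$. Fix a nonzero $\chi_0\in C_c^\infty(\Omega;[0,1])$, and put
\[
\vartheta=\chi_0\cos(x_1/\sqrt\eps),\qquad\rho_0=1+\sqrt\eps\,\vartheta .
\]
These data are nonnegative and bounded in $W^{1,\infty}$, uniformly in $\eps$. We have $\|\eps\Delta\vartheta+\vartheta\|_2\le C\sqrt\eps$. By Duhamel's formula, $\|e^{\eps t\Delta}\vartheta-e^{-t}\vartheta\|_2\le C\sqrt\eps$. The solution without diffusion is $\hf=\rho_0$, and therefore
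\[
D(T_*)=\|e^{\eps T_*\Delta}\rho_0-\rho_0\|_2\ge\sqrt\eps\,\big((1-e^{-T_*})\|\vartheta\|_2-C\sqrt\eps\big).
\]
Since $\|\vartheta\|_2\to\|\chi_0\|_2/\sqrt2$ as $\eps\to0$, this proves (c).

\section{The continuation criterion}\label{sec:cont}

It remains to prove (d). Suppose that
\[
T=T_{\max}<\infty,\qquad\sup_{t<T}\|\eta(t)\|_\infty\le\ell<L,\qquad\Lambda=1+\|\nabla\bu\|_\infty\in L^2(0,T).
\]
We show that the size of the solution stays bounded, which contradicts \eqref{alt}. We write $\dot\bu=D_t\bu$ and $\bS=\bS_\bq(\hf)$. Constants $C$ are uniform on $(0,T)$.

\subsection{The geometry and the pressure}
Let $X(t):\overline{\Omega_{\eta_0}}\to\overline{\Omega_{\eta(t)}}$ be the flow of $\bu$. It preserves volume, and $|\nabla X|+|(\nabla X)^{-1}|\le C$. The kinematic condition gives $X(t)\circ\vp_{\eta_0}=\vp_{\eta(t)}$. Hence $\eta$ is bounded in $W^{1,\infty}$, and the domains $\Omega_{\eta(t)}$ are uniformly Lipschitz. The inequalities of Sobolev, Korn and Ne\v cas hold on them with uniform constants. By \eqref{fp1}, $\hf$ is bounded in $L^\infty(\cH_0)$, so $|\bS|\le C$.

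For $\bpsi\in H^1(\Omega_\eta)$ with $\bpsi\circ\vp_\eta=\xi\bn$, equations \eqref{shell}--\eqref{ns} give
\begin{equation}\label{weak}
\int_{\Omega_\eta}\big((\dot\bu-\bff)\cdot\bpsi+\bT:\nabla\bpsi\big)+\int_\omega\big(\partial_t^2\eta-\gamma\Delta_{\mathbf y}\partial_t\eta+\Delta_{\mathbf y}^2\eta-g\big)\xi=0 .
\end{equation}
Taking $\xi=0$ and using Ne\v cas' inequality, we control $\pi$ up to its mean. To control the mean, take $\xi=1$ and a fixed smooth field $\bpsi$ that equals $\bn$ on $\{|s|\le\ell\}$. For this field \eqref{nnu} gives $\int_{\Omega_\eta}\Div\bpsi=\int_\omega a(\cdot,\eta)\ge c$. We arrive at
\begin{equation}\label{press}
\|\pi\|_2\le C\big(1+\|\dot\bu\|_2+\|\nabla\bu\|_2+\|\partial_t^2\eta\|_2\big).
\end{equation}

\subsection{The material acceleration}
Put
\[
E=\|\dot\bu\|_2^2+\|\partial_t^2\eta\|_2^2+\|\Delta_{\mathbf y}\partial_t\eta\|_2^2 .
\]

\begin{lemma}\label{lem:hoff}
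For a.e. $0<t_0<t<T$ we have
\begin{multline*}
\tfrac12E(t)+2\int_{t_0}^t\|\bD\dot\bu\|_2^2\le\tfrac12E(t_0)+\Big[\int_{\Omega_\eta}\pi\tr\big((\nabla\bu)^2\big)\Big]_{t_0}^t+\int_{t_0}^t\big(\|D_t\bff\|_2+\|\partial_tg\|_2\big)E^{1/2}\\
+C\int_{t_0}^t\Big(\|D_t\bS\|_2+\Lambda\big(1+\|\nabla\bu\|_2+\|\pi\|_2\big)\Big)\big(\|\nabla\dot\bu\|_2+\|D_t\nabla\bu\|_2\big).
\end{multline*}
\end{lemma}

\begin{proof}
We pass to Lagrangian coordinates, setting
\[
\bU=\bu\circ X,\qquad\varpi=\pi\circ X,\qquad\bC=(\nabla X)^{-\top},\qquad\Sigma=\big((2\bD\bu+\bS)\circ X\big)\bC .
\]
Then $\bC:\nabla\bU=0$ and $\bC'=-(\nabla\bu^\top\circ X)\bC$. On compact subintervals of $[0,T)$, Definition \ref{def} gives
\[
\bU\in H^1_tH^1,\qquad\Sigma\in H^1_tL^2,\qquad\bC',\nabla\bU\in H^1_tL^2\cap L^\infty_tL^6,\qquad\varpi\in L^\infty_tL^3 .
\]
In these coordinates the stress term in \eqref{weak} is $\int(\Sigma-\varpi\bC):\nabla\bpsi$. The constraint on the test functions becomes $\bpsi\circ\vp_{\eta_0}=\xi\bn$, which does not depend on time. We may therefore apply the forward difference quotient $\partial^\tau$ in time and test with $(\partial^\tau\bU,\partial^\tau\partial_t\eta)$. We integrate over $(t_0,t)$, drop the damping term, and let $\tau\to0$.

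The inertial and elastic terms give $\frac12E(t)-\frac12E(t_0)$ at Lebesgue points. The terms with $\Sigma$, $\bff$ and $g$ converge by the regularity above. Since $D_t\nabla\bu=\nabla\dot\bu-(\nabla\bu)^2$, we have
\[
\int\Sigma':\nabla\bU'\ge2\|\bD\dot\bu\|_2^2-C\big(\|D_t\bS\|_2+\Lambda(1+\|\nabla\bu\|_2)\big)\|\nabla\dot\bu\|_2 .
\]

For the pressure, apply $\partial^\tau$ to $\bC:\nabla\bU=0$. With $w_\tau=\partial^\tau\bC:\nabla\bU$, this gives
\[
\partial^\tau(\varpi\bC):\nabla\partial^\tau\bU=\varpi\,\partial^\tau\bC:\nabla\partial^\tau\bU-w_\tau\,\partial^\tau\varpi .
\]
By the regularity above, $w_\tau$ converges in $W^{1,1}_tL^{3/2}$ to
\[
w=\bC':\nabla\bU=-\tr\big((\nabla\bu)^2\big)\circ X .
\]
We sum by parts in time in the term with $\partial^\tau\varpi$. At Lebesgue points of $\varpi$, the contribution of the pressure to the right-hand side then converges to
\[
-\Big[\int\varpi w\Big]_{t_0}^t+\int_{t_0}^t\!\int\varpi\big(\bC':\nabla\bU'+w'\big).
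\]
Finally, $|\bC':\nabla\bU'|+|w'|\le C\Lambda\,(|\nabla\dot\bu|+|D_t\nabla\bu|)\circ X$. This proves the lemma.
\end{proof}

Fix an admissible $t_0$ so close to $T$ that $\mu=\|\Lambda\|_{L^2(t_0,T)}\le1$. Note that $(T-t_0)^{1/2}\le\mu$. For $t<T$ put
\[
Y^2=\operatorname*{ess\,sup}_{(t_0,t)}E+\int_{t_0}^t\|\nabla\dot\bu\|_2^2<\infty .
\]
We write $C_0$ for constants that may depend on $t_0$ but not on $t$. All suprema and norms in time are now taken over $(t_0,t)$. We have
\[
\ddt\|\nabla\bu\|_4^2\le2\Lambda\|D_t\nabla\bu\|_2,\qquad\|D_t\nabla\bu\|_2\le\|\nabla\dot\bu\|_2+\|\nabla\bu\|_4^2 .
\]
Gr\"onwall's lemma gives
\[
\sup\|\nabla\bu\|_4^2+\|D_t\nabla\bu\|_{L^1_tL^2}\le C_0+C\mu Y,\qquad\|D_t\nabla\bu\|_{L^2_tL^2}\le C_0+CY .
\]
Now apply \eqref{fp2} with initial time $t_0$. Its constant does not depend on $\cA$, and $\hf$ is bounded in $L^\infty(\cH_0)$. Hence
\begin{equation}\label{DS}
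\sup\|\hf\|_{L^2(\cH_1)}+\|D_t\bS\|_{L^2_tL^2}\le C_0+C\mu Y .
\end{equation}
The bound $\ddt\|\bu\|_2\le\|\dot\bu\|_2$, the embedding $W^{1,4}\subset L^\infty$ and \eqref{press} give
\[
\sup\big(\|\bu\|_\infty+\|\nabla\bu\|_2+\|\pi\|_2\big)\le C_0+CY .
\]
In particular, $\|D_t\bff\|_{L^1_tL^2}+\|\partial_tg\|_{L^1_tL^2}\le C_0+C\mu Y$. Inserting these bounds into Lemma \ref{lem:hoff} and using Korn's inequality, we obtain
\[
Y^2\le C_0(1+Y)+C\mu Y^2 .
\]
The constant $C$ does not depend on $t_0$, so we may choose $t_0$ such that $C\mu\le\frac12$. Then $Y$ stays bounded as $t\to T$. The trace of $\dot\bu$ is $\partial_t^2\eta\,\bn$, and we have \eqref{DS}. On the whole interval $(0,T)$ we therefore get
\begin{equation}\label{gain}
\begin{gathered}
\dot\bu\in L^\infty_tL^2\cap L^2_tH^1,\qquad\partial_t^2\eta\in L^\infty_tL^2\cap L^2_tH^{1/2},\qquad\partial_t\eta\in L^\infty_tH^2,\\
\bT\in L^\infty_tL^2,\qquad\hf\in L^\infty_tL^2(\cH_1).
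\end{gathered}
\end{equation}

\subsection{Conclusion}
In \eqref{weak} take $\bpsi=\bpsi_0\circ X^{-1}$, where $\bpsi_0\in H^1(\Omega_{\eta_0})$ extends $\xi\bn$ and satisfies $\|\bpsi_0\|_{H^1}\le C\|\xi\|_{H^{1/2}}$. By \eqref{gain}, $\Delta_{\mathbf y}^2\eta$ is bounded in $H^{-1/2}$. Hence $\eta(t)$ stays in one set $\cA(\ell,N)$ for all $t<T$. So \eqref{stokes} and \eqref{fp3} hold with uniform constants.

Put $y(t)=1+\|\nabla\hf(t)\|_{L^p(\cH_0)}$. We apply \eqref{stokes} with $r=2$ to
\[
-\Delta\bu+\nabla\pi=\bff-\dot\bu+\Div\bS,
\]
and then use \eqref{shell}. Together with \eqref{gain}, this gives
\begin{equation}\label{last}
\|\bu\|_{H^2}+\|\pi\|_{H^1}+\|\eta\|_{H^4}\le Cy .
\end{equation}
By \eqref{interp}, \eqref{gain} and \eqref{last}, we have $\int_0^t\|\partial_t\eta\|_{H^{9/4}}^2\le C+C\int_0^ty^2$. Now \eqref{emb} and \eqref{stokes} with $r=p$ yield
\[
\int_0^t\|\bu\|_{W^{2,p}}^2\le C+C\int_0^ty^2 .
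\]
Inserting this into \eqref{fp3}, we obtain $y(t)^2\le C+C\int_0^ty^2$. So $y$ is bounded on $(0,T)$. By \eqref{fp1}, \eqref{gain} and \eqref{last}, the size of the solution is bounded as well. This contradicts \eqref{alt} and completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
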